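# HARD ANHARMONIC CHAINS IN THERMAL EQUILIBRIUM: LIFETIME AND MOBILITY OF LOCALIZED ENERGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** An energy fluctuation in a thermalized chain is either absorbed by the bath or passed to neighboring sites. We determine the competition between these processes for a chain of hard quartic oscillators at high temperature $T$. The results are uniform in time and in the length of the chain, and the friction $\gamma$ may be as small as any inverse power of $T$. The fluctuation decays at the limiting rate $4\gamma/3$. For $\gamma\ll T^{-1/2}$ it also hops to each neighbor at the rate $D\gamma k^{1/2}T^{-1/4}$, where $k$ is the spring constant and $D$ is an explicit sum over resonances. We prove that the threshold $T^{-1/2}$ is sharp.

## 1. Introduction

A nonlinear lattice needs no disorder to hold energy in one place. Neighbors with different energies have different frequencies, and the mismatch obstructs exchange. This mechanism underlies discrete breathers [1] and the slow cooling of strongly pinned chains [2].

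Reigada, Romero, Sarmiento and Lindenberg [3] examined how much of it survives when every oscillator touches a heat bath. Their simulations of weakly damped hard chains show local energy correlations that decay more slowly as the temperature rises. These observations raise three questions:

- Does the lifetime of a fluctuation keep growing with temperature?
- At what rate does the fluctuation move while it lives?
- Does a weak bath merely absorb the energy, or does it also cause the motion?

Earlier theory approaches these questions from two sides. Stochastic averaging applies when the bath is not too weak compared with the dimensionless coupling $\varepsilon$. Freidlin and Wentzell [4] treat finite systems with friction of order $\varepsilon$. Dymov [5] reaches friction $\varepsilon^2$, uniformly in size, for lattices without first-order resonances. Bernardin *et al.* [6] study the formal $\varepsilon^2$ coefficient of the conductivity with an energy-conserving noise, and only afterwards let the noise vanish.

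On the Hamiltonian side, De Roeck and Huveneers [7] proved that transport in rotor and nonlinear Schrödinger chains vanishes to all orders in $\varepsilon$. They also bounded from above the conductivity of rotors with very weak noise, and they left the quartic chain open. Their bound on the mean-square gradient of the corrector is $O(\varepsilon^{-1/4})$. This gradient governs the response to a Langevin bath, so such a bound cannot determine a relaxation law. Recently Olszewski, Liu and Xu [8] described the return of energy within resonant quartic pairs by a pendulum approximation. They saw numerically that noise restores transport, but left the threshold and its scaling unresolved.

We answer the three questions for the hard chain of Ref. [3]: 1) the lifetime saturates at $3/(4\gamma)$; 2) at weak friction the hopping rate is proportional to the *square root* of the coupling, with a coefficient that we find exactly; 3) this rate is proportional to $\gamma$, so the bath causes the motion. To our knowledge no asymptotically exact transport rate has been established in this regime. The difficulty is that during one lifetime the bath changes every frequency by an amount comparable to itself, so that resonances of all orders are crossed.

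Several ingredients are borrowed. Energy diffusion for one oscillator goes back to Kramers [9], and the pendulum reduction to Chirikov [10]. The profile that we use across a resonance is the one found by Zakharov and Karpman [11], familiar from the "banana" regime of plasma transport [12]. The normal form with smooth cutoffs and the use of functions that are constant along resonant directions follow Ref. [7]. The hierarchy of resonance widths is Nekhoroshev's [13]. Our main technical step is a local quantity that is conserved to any prescribed order *and* has the exact pendulum profile, so that its mean-square gradient can be computed asymptotically.

Section 2 states the result and reduces it to the choice of a trial function. Section 3 treats single oscillators and resonant pairs. Section 4 constructs the nearly conserved quantity for the full chain. Section 5 completes the proof, and Section 6 discusses the outcome.

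## 2. The Model and Analytical Methods

We take a ring of $N\ge3$ oscillators, fix $k>0$, and set $k_B=1$. The equations of motion are

$$\ddot x_i=-x_i-2x_i^3-k(2x_i-x_{i+1}-x_{i-1})-\gamma\dot x_i+\sqrt{2\gamma T}\,\dot{\mathsf B}_i,$$

with independent Brownian motions $\mathsf B_i$. As in Ref. [3], the local energy and its equilibrium correlation are

$$E_i=\tfrac12(\dot x_i^2+x_i^2+x_i^4)+\tfrac k4\sum_\pm(x_i-x_{i\pm1})^2,\qquad C(j,\tau)=\frac{\operatorname{Cov}(E_0(0),E_j(\tau))}{\operatorname{Var}E_0}.$$

For a smooth $2\pi$-periodic potential $W$ with maximum $W_+$, define

$$P(Q)=\int_0^{2\pi}\sqrt{2(Q-W)}\,\frac{d\varphi}{2\pi},\qquad \Delta[W]=\lim_{Q\to\infty}\Big(P(Q)-\int_{W_+}^Q\frac{dQ'}{P(Q')}\Big).\tag{1}$$

Jensen's inequality gives $P'\ge1/P$, and also $P\le\sqrt{2(Q-\min W)}$. Hence the limit exists and $P(W_+)\le\Delta[W]\le\sqrt{2(W_+-\min W)}$.

Let $\varpi=\pi/(\sqrt2\,\mathbf K)\approx1.198$, where $\mathbf K$ is the complete elliptic integral of the first kind of modulus $1/\sqrt2$. Set

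$$c_n=\frac{2\varpi}{\cosh(n\pi/2)},\qquad w_{mn}(\varphi)=\frac12\sum_{j=1,3,\dots}c_{jm}c_{jn}\cos j\varphi,$$

$$D=\frac{8\sqrt2}{9}\,\frac{\Gamma(9/4)}{\Gamma(3/4)^2}\sum_{\substack{m,n\ge1\ \text{odd}\\ \gcd(m,n)=1}}\Big(\frac{2m^2n^2}{m^4+n^4}\Big)^{11/4}\Delta[w_{mn}].\tag{2}$$

The terms are positive and decay exponentially. For orientation, the leading harmonics and the classical value $\Delta[\cos]\approx1.38$ give $D\approx0.9$.

**Theorem.** *Fix $n_0>0$ and let $T\to\infty$ with $\gamma\ge T^{-n_0}$. The following estimates hold uniformly in $N\ge3$, $j\in\mathbb Z/N\mathbb Z$ and $\tau\ge0$.*

*(a) In all cases,*
$$C(j,\tau)=\delta_{j,0}\,e^{-4\gamma\tau/3}+O\big(T^{-1/4}+\gamma^2T^{-1/2}\big).$$

*(b) If $\gamma T^{1/2}\to0$, then*
$$C(j,\tau)=e^{-4\gamma\tau/3}\Big[\delta_{j,0}+\frac{D\sqrt k}{T^{1/4}}\,\gamma\tau\,(\delta_{j,1}+\delta_{j,-1}-2\delta_{j,0})\Big]+o(T^{-1/4}).$$

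*(c) If $\gamma T^{1/2}\to\infty$ and $\gamma=o(T^{1/8})$, the error in (a) is $o(T^{-1/4})$.*

**Scaling.** Put $x_i=T^{1/4}q_i$, $\dot x_i=T^{1/2}p_i$, and

$$\varepsilon=T^{-1/2},\qquad \nu=\gamma T^{-1/4},\qquad t=\gamma\tau,\qquad \lambda=4/3.$$

Then $\gamma T^{1/2}=\nu\varepsilon^{-3/2}$. The Gibbs measure is $\mu\propto e^{-H}$, where

$$H=H_0+\varepsilon V,\quad H_0=\sum e_i,\quad e_i=\tfrac12(p_i^2+q_i^4),\quad V=\tfrac12\sum\big[q_i^2+k(q_i-q_{i+1})^2\big].$$

In the time $t$ the generator is

$$\mathcal L=\nu^{-1}A+S,\qquad A=\{\cdot,H\},\qquad S=\sum(\partial_{p_i}^2-p_i\partial_{p_i})=-\nabla_p^*\nabla_p .$$

We also write $A_0=\{\cdot,H_0\}$. The closure of $\mathcal L$ on $C_c^\infty$ generates the contraction semigroup $\mathsf P_t$ of the process on $L^2(\mu)$ [14].

Unmarked norms and scalar products refer to $L^2(\mu)$. We set $\|f\|_1^2=\|f\|^2+\|\nabla_pf\|^2$, with dual norm $\|\cdot\|_{-1}$. "Even" and "odd" refer to $p\to-p$. All constants and limits below are uniform in $N$.

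**Equilibrium averages.** On any bounded number of sites, the density of $\mu$ relative to the product measure $\prod e^{-e_i}$ (normalized) lies between

$$e^{-C\varepsilon(1+\sum q_i^2)}\quad\text{and}\quad e^{C\varepsilon}.\tag{3}$$

To see this, cut the springs joining these sites to the rest. In the remaining system use $\langle q_i\partial_{q_i}H\rangle=1$ at a site maximizing $\langle q_i^2\rangle$. The spring terms are nonnegative there, so all $\langle q_i^2\rangle\le1$. Positivity of the interaction and Jensen's inequality give (3).

Under the product measure $e_i$ has a Gamma distribution with mean and variance $3/4$. Up to errors $O(\varepsilon)$, it therefore suffices to compute $\langle g,\mathsf P_tg\rangle$ for

$$g=\sum v_i\big(e_i-\tfrac34\big),$$

where $|v_i|\le1$ and $v$ has at most two nonzero entries. Time reversal makes the correlation symmetric in the two sites, so polarization recovers $C(j,\tau)$.

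**Lemma 1.** *Let $\tilde g$ be smooth with polynomially bounded derivatives, and let $R=(\mathcal L+\lambda)\tilde g$. Write $(f_1,f_2)=\langle f_1(q,-p),f_2(q,p)\rangle$. Uniformly in $t\ge0$,*

$$\langle g,\mathsf P_tg\rangle=e^{-\lambda t}\big[\|g\|^2+t(\tilde g,R)\big]+O\big(\|\tilde g-g\|^2+\|R\|_{-1}^2\big).$$

*Proof.* The function $u_t=\mathsf P_t\tilde g-e^{-\lambda t}\tilde g$ solves $\dot u=\mathcal Lu+e^{-\lambda t}R$ with $u_0=0$. Thus

$$\tfrac12\tfrac{d}{dt}\|u\|^2+\|\nabla_pu\|^2\le e^{-\lambda t}\|R\|_{-1}(\|u\|+\|\nabla_pu\|).$$

Gronwall's inequality gives $\sup_t\|u_t\|^2+\int_0^\infty\|\nabla_pu_t\|^2dt\le C\|R\|_{-1}^2$.

Both $\mathcal L$ and $\mathsf P_t$ are symmetric for $(\cdot,\cdot)$, so

$$\big(\tfrac d{dt}+\lambda\big)(\tilde g,\mathsf P_t\tilde g)=e^{-\lambda t}(R,\tilde g)+(R,u_t).$$

Integration gives $(\tilde g,\mathsf P_t\tilde g)=e^{-\lambda t}[(\tilde g,\tilde g)+t(\tilde g,R)]+O(\|R\|_{-1}^2)$. With $f=\tilde g-g$ we also have

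$$(g,\mathsf P_tg)=(\tilde g,\mathsf P_t\tilde g)-2e^{-\lambda t}(f,\tilde g)-2(f,u_t)+(f,\mathsf P_tf).$$

The identity $(\tilde g,\tilde g)-2(f,\tilde g)=\|g\|^2-(f,f)$ finishes the proof. ∎

## 3. Properties of Single Oscillators and Resonant Pairs

A quartic oscillator of amplitude $a$ has $e=a^4/2$. In action–angle variables, with $e=h(I)$, the Fourier series of the Jacobi function cn gives

$$q=a\sum_{n\ \rm odd}c_n\cos n\theta,\qquad \omega=h'=\varpi a,\qquad I=\frac{2a^3}{3\varpi},\qquad h''=\frac{\omega}{3I}=\frac{\varpi^2}{2a^2}.$$

The orbit average of $p^2$ is $I\omega$. Since $Se_i=1-p_i^2$ and $A_0(q_ip_i)=3p_i^2-4e_i$,

$$(S+\lambda)g=-A_0g_*,\qquad g_*=\tfrac13\sum v_iq_ip_i.\tag{4}$$

This identity is the origin of the rate $4\gamma/3$.

Now consider two neighbors, labeled 1 and 2, near the resonance $\ell\cdot\omega=0$. Here $\ell=(m,-n)$ with $m,n$ positive and coprime. Write $I=J+s\ell$ with $\ell\cdot\omega(J)=0$, and define

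$$\begin{gathered}\varphi=\ell\cdot\theta,\qquad y=\operatorname{sgn}(s)\sqrt{2(H_0(I)-H_0(J))},\qquad z=y/\sqrt\varepsilon,\\ B=\sum\ell_i^2h''(J_i),\qquad \beta=B^{-1/2}\sum v_i\ell_i\,\omega(J_i).\end{gathered}\tag{5}$$

Then $y\,\partial_{I_i}y=\omega(I_i)-\omega(J_i)$. On the resonance,

$$\pi_i:=\partial_{p_i}y=\frac{\ell_ih''(J_i)\,p_i}{\omega_i\sqrt B}.$$

The average of $|\pi|^2=\pi_1^2+\pi_2^2$ over the angles at fixed $\varphi$ is $1/3$.

Parametrize $J$ by $a_1=n\Omega$, $a_2=m\Omega$. This gives

$$B=\frac{\varpi^2(m^4+n^4)}{2m^2n^2\Omega^2},\qquad \beta=\frac{(v_1-v_2)\,mn\varpi\Omega}{\sqrt B}.$$

Let $W$ be the sum of the Fourier modes of $V$ that are nonzero multiples of $\ell$, evaluated at $J$. It equals $kmn\Omega^2w_{mn}(\varphi+\pi)$ if $m$ and $n$ are odd, and vanishes otherwise. The associated pendulum has energy and Liouville operator

$$Q_0=\tfrac12z^2+W,\qquad \mathcal A=\sqrt B\,(z\,\partial_\varphi-W'\partial_z).$$

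The conserved substitute for $z$ is zero on trapped orbits and $\operatorname{sgn}(z)\int_{W_+}^{Q_0}dQ/P$ on rotating ones. Its $z$-derivative exceeds that of $z$ by

$$\xi^0=\frac{|z|\,\mathbf 1_{Q_0>W_+}}{P(Q_0)}-1.$$

We set $\xi=\beta\xi^0$.

A *profile* is a family of $C_c^\infty$ functions of $(\Omega,z,\varphi)\in(0,\infty)\times\mathbb R\times\mathbb T$, with finitely many nonzero members. It is indexed by the bonds meeting $\operatorname{supp}v$ and by odd coprime $(m,n)$. Summation over the family is understood.

Distinct resonant layers overlap in probability $O(\varepsilon)$. Hence (3) gives, for a profile $b$,

$$\lim_{\varepsilon\to0}\varepsilon^{-1/2}\|b\nabla_py\|^2=\|b\|_{\mathcal H}^2:=\frac13\sum\int b^2\,d\Sigma\,dz\,\frac{d\varphi}{2\pi}.\tag{6}$$

Here $d\Sigma$ is the product measure per unit $y$ at $y=0$:

$$d\Sigma=\frac{\sqrt B}{\varpi\mathcal Z^2}\,m^2n^2\Omega^4e^{-(m^4+n^4)\Omega^4/2}\,d\Omega,\qquad \mathcal Z=2^{-5/4}\Gamma(3/4).$$

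In $\int(\xi^0)^2dz\,d\varphi/2\pi$, trapped orbits contribute $2P(W_+)$ and rotating orbits contribute $2\int_{W_+}^\infty(P'-1/P)\,dQ$. The total is $2\Delta[W]=2\sqrt{kmn}\,\Omega\,\Delta[w_{mn}]$. One resonance therefore contributes

$$(v_1-v_2)^2\,\frac{2\sqrt{2k}\,(mn)^{11/2}\Delta[w_{mn}]}{3\mathcal Z^2\sqrt{m^4+n^4}}\int_0^\infty\Omega^8e^{-(m^4+n^4)\Omega^4/2}\,d\Omega$$

to $\|\xi\|^2_{\mathcal H}$. The integral is $\frac14\Gamma(9/4)\,[2/(m^4+n^4)]^{9/4}$, and so

$$\|\xi\|_{\mathcal H}^2=\tfrac34D\sqrt k\,\sum_i(v_i-v_{i+1})^2.\tag{7}$$

We next justify averaging over the fast angles inside a layer. A *layer function* is defined like a profile, but may depend smoothly on $\theta_1,\theta_2$ separately, and on the two outer neighbors with polynomially bounded derivatives. Such a function $d$ has $\|d\|=O(\varepsilon^{1/4})$ and $\|d\|_1=O(\varepsilon^{-1/4})$. Define the seminorm

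$$[f]=\inf_d\,\limsup_{\varepsilon\to0}\,\varepsilon^{-3/4}\|f-Ad\|_{-1},$$

where $d$ ranges over layer functions.

**Lemma 2.** *If $f$ is supported in a layer and is $O(\sqrt\varepsilon)$, with polynomial weight in the neighbors, then $[f]=0$. For profiles $b$ and $\psi$,*

$$\big[(|\pi|^2-\tfrac13)\,\partial_zb\big]=0,\qquad [\partial_zb]<\infty,\qquad \big[\varepsilon^{-1/2}A\psi-\mathcal A\psi\big]=0.$$

*Proof.* With the other variables fixed, a layer confines the Gaussian variable $p_1$ to a bounded set of measure $O(\varepsilon^{1/4})$. The one-dimensional Sobolev inequality gives $\int_{\rm layer}u^2d\mu\le C\varepsilon^{1/4}\|u\|_1^2$. By duality $\|f\|_{-1}\le C\varepsilon^{1/8}\|f\|=O(\varepsilon^{7/8})$, which proves the first statement.

Let $A_{\rm res}$ be $A_0$ with the frequencies of the pair frozen at $J$. For a layer function $d$,

$$Ad=A_{\rm res}d+O(\sqrt\varepsilon),\qquad \pi_i\partial_zd=-\sqrt\varepsilon\,\partial_{p_i}^*d+O(\sqrt\varepsilon).$$

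Consequently

$$[A_{\rm res}d]=0,\qquad [\pi_i\partial_zd]\le\limsup\varepsilon^{-1/4}\|d\|.\tag{8}$$

On the pair, $A_{\rm res}$ generates a periodic flow. Any layer function of the pair with zero average at fixed $\varphi$ is therefore of the form $A_{\rm res}d$. This gives the first of the three relations. The second follows from $[\partial_zb]=3[|\pi|^2\partial_zb]$ and (8).

For the third, direct differentiation gives

$$\varepsilon^{-1/2}A\psi=\sqrt B\,z\,\partial_\varphi\psi-\partial_z\psi\sum_{i=1,2}\pi_i\,\partial_{q_i}V+O(\sqrt\varepsilon).$$

Since $p_i/\omega_i=\partial_{\theta_i}q_i$, the terms of the sum that involve only the pair have average $\sqrt B\,W'$. There remain $q_0\pi_1\partial_z\psi$, where 0 is the outer neighbor of 1, and its mirror image.

Truncate the Fourier series of $q_0$ and $\pi_1$. The truncation of $\pi_1$ is $\pi_1$ times a smooth factor tending uniformly to 1, because $\pi_1$ is a sine series whose only zeros, $0$ and $\pi$, are simple. Next cut off smoothly the small and large values of $\omega_0$, and neighborhoods of the finitely many resonances between the retained harmonics. We obtain $b'\pi_1\partial_z\psi=A_{\rm res}d$, with $b'$ independent of $z$ and arbitrarily close to $q_0$ in mean square. Applying (8) to this $d$ and to $(q_0-b')\psi$ gives $[q_0\pi_1\partial_z\psi]=0$. ∎

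**Lemma 3.** *There are profiles $b$, arbitrarily close to $\xi$ in $\mathcal H$, such that $\partial_zb=\mathcal A\psi$ for some profile $\psi$.*

*Proof.* Keep finitely many resonances and take $b=\kappa(\Omega,Q_0)\,\xi$. Here $\kappa$ is a smooth compactly supported cutoff that vanishes near the separatrix $Q_0=W_+$. Such profiles approximate $\xi$ by dominated convergence.

In the variables $(Q_0,\varphi)$ we have $\mathcal A=\sqrt B\,z\,\partial_\varphi$ and $\partial_z=z\,\partial_{Q_0}$. If $b=\partial_\varphi\Theta$, we may thus take $\psi=B^{-1/2}\partial_{Q_0}\Theta$. On rotating orbits a periodic $\Theta$ exists, since $|z|/P-1$ has zero mean in $\varphi$. On trapped orbits take $\Theta=-\beta\kappa\varphi$, cutting the circle at a maximum of $W$. ∎

## 4. Coupled Oscillators: A Nearly Conserved Local Energy

Pairs alone do not control times as long as an arbitrary power of $1/\varepsilon$. The following result accounts for all other resonances.

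**Proposition 4.** *For every $n$ and all small $\varepsilon$ there is a smooth even function $U$, compactly supported in the variables of a bounded number of sites, such that $F=g+U$ satisfies*

$$\|AF\|\le\varepsilon^n,\qquad\|U\|=o(\sqrt\varepsilon),$$

*and, for every profile $b$,*

$$\limsup_{\varepsilon\to0}\,\varepsilon^{-1/4}\|\nabla_pU-b\nabla_py\|\le C\|\xi-b\|_{\mathcal H}.\tag{9}$$

*In particular, by (6), $\varepsilon^{-1/2}\|\nabla_pU\|^2\to\|\xi\|^2_{\mathcal H}$.*

The proof occupies this section. Choose a large integer $r$, and then $L\gg r$, depending on $n$. Let $\mathcal W$ be the set of sites within distance $L$ of $\operatorname{supp}v$, and let $\mathcal W^+$ be its enlargement by $3r+1$. Set

$$\delta=\varepsilon^{0.3},\qquad\eta=\varepsilon^{0.01},\qquad K=\varepsilon^{-\vartheta}.$$

We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le C'K^CY$ with an exponent $C$ depending only on $r$ and $L$. The number $\vartheta>0$ is chosen last, so that each of the finitely many factors $K^C$ is below $\varepsilon^{-0.001}$. *Negligible* means smaller than every power of $\varepsilon$. We fix a smooth nonincreasing $\zeta$ equal to 1 on $(-\infty,2]$ and to 0 on $[3,\infty)$.

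Pointwise estimates are made where $e_+:=\sum_{\mathcal W^+}e_i\le4\ln^2\varepsilon$. The functions $\chi$ and $u$ constructed below are extended by multiplying them by $\zeta(e_+/\ln^2\varepsilon)$. The event $e_+>\ln^2\varepsilon$ has negligible probability, and all first derivatives are polynomially bounded in $1/\varepsilon$ and the phase variables. This event therefore contributes negligibly to every norm, and we ignore it.

### 4.1 Removal of nonresonant terms

Action–angle variables are singular at zero energy, so we use two charts at each site:

$$(\omega_i/\delta,\ \theta_i)\quad\text{for }\omega_i>\delta,\qquad\qquad(q_i/\delta,\ p_i/\delta^2)\quad\text{for }\omega_i<3\delta.$$

Their transition map does not depend on $\delta$. Put $\rho_i=\max(\omega_i,\delta)$. Let $\mathcal B$ be the class of local functions whose chart derivatives obey

$$|\partial^\alpha f|\le C_\alpha|\ln\varepsilon|^{C_\alpha}\prod_{i\in\operatorname{supp}\alpha}\rho_i,$$

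where $\operatorname{supp}\alpha$ is the set of differentiated sites. This class is an algebra containing $q_i$ and the energy cutoff.

In either chart, the Poisson bracket at site $i$ has a coefficient that is $O(\delta^{-1}\rho_i^{-2})$, together with its derivatives. Each of the two arguments supplies a factor $\rho_i$, and $1\le\rho_i/\delta$. Hence

$$\{\mathcal B,\mathcal B\}\subset\delta^{-2}\mathcal B.\tag{10}$$

Composition with the uncoupled flow $\Phi_0^{t/\delta}$ preserves $\mathcal B$, with constants polynomial in $t$. In the first chart this flow is a linear shear. In the second it is the quartic flow $\Phi_0^t$ on a bounded set. For $t\ge1$ the dilation $(q,p)\mapsto(tq,t^2p)$ conjugates the latter to $\Phi_0^1$, whose derivatives grow polynomially at infinity.

Take a real even Schwartz function $\phi$ of integral 1, with Fourier transform supported in $[-1,1]$. Define

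$$\mathcal Pf=\int\phi(t)\,f\circ\Phi_0^{t/\delta}\,dt,\qquad \mathcal Qf=\frac1\delta\int\Big(\int_{-\infty}^t\phi-\mathbf 1_{t>0}\Big)f\circ\Phi_0^{t/\delta}\,dt.$$

Then $A_0\mathcal Q=1-\mathcal P$, and both $\mathcal P$ and $\delta\mathcal Q$ preserve $\mathcal B$. The Fourier mode $l$ of $\mathcal Pf$ vanishes where $|l\cdot\omega|>\delta$.

We determine $\chi=\sum_{j\le r}\varepsilon^j\chi_j$ recursively. The coefficient of $\varepsilon^j$ in $e^{\{\cdot,\chi\}}H$ is $V_j-A_0\chi_j$, where $V_1=V$ and $V_j$ involves only earlier $\chi$'s. Set $\chi_j=\mathcal QV_j$ and $Z_j=\mathcal PV_j$. These are sums of terms living on arcs $X$ of at most $j+1$ sites. By (10) and induction,

$$Z_{j,X},\ A_0\chi_{j,X}\in\delta^{-3(j-1)}\mathcal B,\qquad \chi_{j,X}\in\delta^{-3(j-1)-1}\mathcal B.\tag{11}$$

The expansion parameter is thus $\varepsilon/\delta^3=\varepsilon^{0.1}$. The $Z_j$ are even and the $\chi_j$ are odd.

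Retain in $\chi$ only arcs lying within distance $3r$ of $\mathcal W$. Let $\Phi^s$ be its flow and $\Phi=\Phi^1$. In the charts, the vector field $\mathsf X$ of $\chi$ satisfies $|\mathsf X_i|\lesssim\varepsilon^{0.1}$ and $|\partial_j\mathsf X_i|\lesssim\varepsilon^{0.1}\rho_j/\rho_i$. Define

$$\mathcal N(f)=\sum_i\frac{|\partial_if|}{\delta\rho_i},$$

where $\partial_i$ is the chart gradient at site $i$. Then $|\nabla_pf|\le C\mathcal N(f)$ and $|\nabla_qf|\lesssim\mathcal N(f)$. The variational equation gives

$$\mathcal N(f\circ\Phi^s)\le C\,\mathcal N(f)\circ\Phi^s,\qquad |s|\le1.\tag{12}$$

Moreover $\Phi^s$ preserves volume and changes $e_+$ by $o(1)$. It therefore changes integrals against the product measure by at most a constant factor.

Taylor's formula, (11) and (12) now yield

$$H\circ\Phi=H_0+\sum_XZ_X+H_{\rm far}+H_{\rm rem},\qquad \mathcal N(H_{\rm rem})\lesssim\delta^{-1}\varepsilon^{1+r/10}.\tag{13}$$

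Here $Z_X=\sum_{j\le r}\varepsilon^jZ_{j,X}$. The term $H_{\rm far}$ accounts for the omitted arcs up to order $r$, and involves no site within distance $r$ of $\mathcal W$.

In both charts $\partial_{\theta_i}$ and its powers are controlled by the bounds defining $\mathcal B$. The modes of $Z_X$ with $|l|_\infty>K$ are therefore negligible. So are their angle derivatives, and their action derivatives at sites with $\omega_i>\delta$. From now on $Z_X$ denotes the truncation to $|l|_\infty\le K$.

### 4.2 Multiple resonances

Allow negative actions, extending $h$ evenly. Define a regularized frequency $\hat\omega$ by

$$I=\tfrac23(\delta/\varpi)^3\,\iota(\hat\omega/\delta),$$

where $\iota$ is smooth and odd, $\iota'>0$, and $\iota(x)=x^3$ for $|x|\ge1$. Thus $\hat\omega=\omega$ for $\omega\ge\delta$, and $dI/d\hat\omega\asymp(|\hat\omega|+\delta)^2$. We measure distances in action space in the coordinates $\hat\omega$, and write $\nabla=(\partial_{\hat\omega},\delta^{-1}\partial_\theta)$.

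Let $\mathcal K$ consist of the primitive integer vectors, taken up to sign, with entries at most $K$ in size and support in an arc of at most $r+1$ sites of $\mathcal W$. It includes the unit vectors, which detect nearly motionless oscillators.

A *cluster* is a subspace $\Lambda$ spanned by members of $\mathcal K$ whose support is connected by steps of length at most $r$. Two clusters are *adjacent* if their supports are within distance $r$, and then their sum is a cluster. There are $\lesssim1$ clusters.

Let $\mathsf d_\Lambda(I)$ be the length of the orthogonal projection of $\hat\omega(I)$ on $\Lambda$. Gram determinants of integer bases are at least 1, so

$$\mathsf d_{\Lambda_1+\dots+\Lambda_j}\lesssim\max_i\mathsf d_{\Lambda_i}.\tag{14}$$

By strict convexity, $I+\Lambda$ contains a unique point $\Pi_\Lambda I$ at which $\hat\omega\perp\Lambda$. It depends smoothly on $I$. We claim that

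$$\operatorname{dist}(I,\Pi_\Lambda I)\lesssim\mathsf d_\Lambda,\qquad\qquad |\nabla\,\hat\omega(\Pi_\Lambda I)|\lesssim1\ \text{ where }\mathsf d_\Lambda\lesssim\delta.\tag{15}$$

Let the columns of $\mathsf L$ be a basis of $\Lambda$ taken from $\mathcal K$, and let $\mathsf G$ be any positive diagonal matrix. By the Cauchy–Binet formula, $\mathsf G\mathsf L(\mathsf L^{\sf T}\mathsf G\mathsf L)^{-1}$ is a convex combination of inverses of maximal square submatrices of $\mathsf L^{\sf T}$, padded with zeros [15]. Its norm is thus $\lesssim1$, whatever $\mathsf G$ is.

By the mean value theorem, $\hat\omega(I)-\hat\omega(\Pi_\Lambda I)$ lies in $\mathsf G\Lambda$ for some such $\mathsf G$, and its image under $\mathsf L^{\sf T}$ is $\mathsf L^{\sf T}\hat\omega(I)$. This proves the first bound. The differentiated equations give the second in the same way, because the values of $dI_i/d\hat\omega_i$ at the two points are comparable up to a factor $\lesssim1$.

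Set $\delta_d=M^d\delta$, where $M=K^{C_0}$ and $C_0$ is large. For a cluster of dimension $d$ put $\zeta_\Lambda=\zeta(\mathsf d_\Lambda/\delta_d)$, and call it *active* where $\mathsf d_\Lambda\le3\delta_d$. We choose $C_0$ so that the factor in (14) is below $M^{1/4}$, and so that

$$\operatorname{dist}\Big(I,\ I+\sum_{\Lambda\ {\rm active},\ \dim\Lambda=d}t_\Lambda(\Pi_\Lambda I-I)\Big)\le M^{1/2}\delta_d\qquad\text{whenever }|t_\Lambda|\le4.\tag{16}$$

This is possible by the first bound in (15). Indeed, a change $x$ in $\hat\omega$ corresponds to a change of size $\asymp|x|(|\hat\omega|+|x|+\delta)^2$ in $I$. Multiplying an action increment by $c\ge1$ therefore multiplies the frequency increment by at most $Cc$.

With $d_*=|\mathcal W|+1$, define

$$\mathcal T_d(I)=I+\sum_{\dim\Lambda=d}\zeta_\Lambda\,(\Pi_\Lambda I-I),\qquad g_{d_*}=g,\qquad g_d=g_{d+1}\circ\mathcal T_d\quad(2\le d<d_*).$$

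By (15), $|\nabla g_2|\lesssim1$. We call a function *flat* along $\Lambda$ if its derivatives in the directions of $\Lambda$, taken in the variables $I$, vanish.

**Lemma 5.** *If $\Lambda$ is a cluster of dimension $d'\ge d\ge2$, then $g_d$ is flat along $\Lambda$ where $\mathsf d_\Lambda<(1+d/d_*)\,\delta_{d'}$.*

*Proof.* We use downward induction on $d$. Fix a point of this region. Enlarge $\Lambda$ by repeatedly adding adjacent active clusters of dimension $d$, and call the result $\Lambda'$. Every active cluster of dimension $d$ then either lies in $\Lambda'$ or has support disjoint from it.

If $\dim\Lambda'=d$, then $\Lambda'=\Lambda$ and $\zeta_\Lambda=1$ nearby. In that case $\mathcal T_d$ is locally constant along $\Lambda$.

Otherwise $\dim\Lambda'>d$. Either $\Lambda'=\Lambda$, or (14) gives $\mathsf d_{\Lambda'}\le\delta_{\dim\Lambda'}$. In both cases the induction hypothesis makes $g_{d+1}$ flat along $\Lambda'$ on a neighborhood of the set in (16). Locally we may therefore delete from $\mathcal T_d$ all terms lying in $\Lambda'$. The remaining map commutes with translations along $\Lambda'$, so $g_d$ is flat along $\Lambda'$. ∎

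### 4.3 Single resonances

Flattening single resonances in the same way would produce a mean-square gradient of order $\delta$ or more, far above $\sqrt\varepsilon$. We use the pendulum profile instead.

For $\ell\in\mathcal K$ write $I=J+s_\ell\,\ell$ with $J=\Pi_\ell I$. We shall replace $s_\ell$ by a conserved substitute $s_\ell^*$. For unit vectors set $s_\ell^*=0$. For other $\ell$, let $\sigma=M^{2/3}\delta_1$ and

$$\kappa_\ell=\prod_{\operatorname{dist}(i,\operatorname{supp}\ell)\le r}\big(1-\zeta(\hat\omega_i/\sigma)\big).$$

We work where $\ell$ is active and $\kappa_\ell\ne0$. By (16), the frequencies on $\operatorname{supp}\ell$ change by a factor $1+o(1)$ between $J$ and $I$, and they are not affected by the regularization. We use the definitions (5) and those of $W$, $Q_0$ and $\xi^0$. Both $W$ and $\xi^0$ vanish (almost everywhere) unless $\ell$ is one of the odd pair resonances of Section 3.

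Let $\rho$ be the smallest frequency on $\operatorname{supp}\ell$. The formula for $\partial_{I_i}y$ gives $\partial_{I_i}y=\ell_ih''(J_i)B^{-1/2}(1+o(1))$, and $\omega^2h''$ is constant. Hence

$$\rho\lesssim B^{-1/2}\lesssim\rho,\qquad \rho\,|\ell\cdot\omega|\lesssim|y|\lesssim\rho\delta,\qquad|\nabla y|\lesssim\rho,\qquad\mathcal N(y)\le C.\tag{17}$$

The last constant contains no power of $K$.

Taylor's formula gives $y=s_\ell\tilde B^{1/2}$, where $\tilde B$ is an average of $\sum\ell_i^2h''$ over the segment from $J$ to $I$. We have $|\tilde B/B-1|\lesssim\delta/\rho$, and by (15) the logarithms of $B$ and $\tilde B$ have gradients $\lesssim1/\rho$. Thus

$$|\nabla B^{-1/2}|\lesssim1,\qquad|B^{-1/2}y-s_\ell|\lesssim\delta^2,\qquad|\nabla(B^{-1/2}y-s_\ell)|\lesssim\delta.\tag{18}$$

Let $Z_\ell$ be the sum of all modes in $\mathbb Z\ell$ of those $Z_X$ for which $X$ meets $\operatorname{supp}\ell$. Let $\bar Z_\ell$ be its zero mode, and put

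$$Q=\tfrac12z^2+\varepsilon^{-1}\big(Z_\ell(I,\varphi)-\bar Z_\ell(J)\big).$$

At $I=J$ the second term is $W+\tilde O(\varepsilon^{0.1})$, by (11). Passing from $J$ to $I$ changes it by $\lesssim\delta^{-1}\sum\rho_i|\omega(I_i)-\omega(J_i)|\lesssim|y|/\delta$. With $\langle z\rangle=1+|z|$ we conclude that

$$|Q-Q_0|\lesssim\varepsilon^{0.1}\langle z\rangle,\qquad|\nabla(Q-\tfrac12z^2)|\lesssim1/\delta.\tag{19}$$

Now define

$$\Psi(Q)=\int_{W_+}^Q\frac{1-\zeta\big((Q'-W_+)/\eta^2\big)}{P(Q')}\,dQ',\qquad Y=\sqrt\varepsilon\,\operatorname{sgn}(y)\,\Psi(Q),\qquad s_\ell^*=\kappa_\ell B^{-1/2}Y,$$

with $\Psi=0$ below $W_+$. By (19), $Q-W_+\le z^2+\eta^2$. It follows that $Y=0$ for $|z|\le\eta$, that $Y$ is smooth, and that $|Y|\le2|y|$. In particular $|s_\ell^*|\le3|s_\ell|$.

We shall need finer bounds on $Y$. We have $|W|+|\nabla_JW|\lesssim1$ and

$$\sqrt{2(Q-W_+)}\le P\le\sqrt{2(Q-\min W)},\qquad P'\le(2(Q-W_+))^{-1/2}.$$

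For arguments between $Q$ and $Q_0$ these imply

$$|\Psi-|z||\lesssim1,\qquad|\Psi'|\lesssim(\eta\langle z\rangle)^{-1},\qquad|\Psi''|\lesssim(\eta\langle z\rangle)^{-3},\qquad|\nabla_J\Psi|\lesssim\eta^{-1}.$$

Together with (19) they give

$$\nabla Y=|z|\Psi'(Q)\nabla y+\tilde O\big(\sqrt\varepsilon/(\delta\eta\langle z\rangle)\big).$$

On the support of $Y$, (17) shows that $\eta\sqrt\varepsilon\lesssim\rho\delta$, so $|\nabla Y|\lesssim\rho/\eta^2$. This gives the first bound below. For the last we replace $Q$ by $Q_0$ using (19):

$$|\nabla s^*_\ell|\lesssim\frac{\rho^2}{\eta^2},\qquad|Y-y|\lesssim\sqrt\varepsilon,\qquad\nabla(Y-y)=\xi^\eta\nabla y+\tilde O\Big(\frac{\varepsilon^{0.07}}{\langle z\rangle}\Big).\tag{20}$$

Here $\xi^\eta=|z|\Psi'(Q_0)-1$. It satisfies

$$|\xi^\eta|\lesssim\frac1{\eta\langle z\rangle},\qquad\int(\xi^\eta-\xi^0)^2\,dz\,\frac{d\varphi}{2\pi}\le2\int_{W_+}^{W_++3\eta^2}\frac{dQ}{P}\le C\eta.\tag{21}$$

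Finally set

$$f=g_2\Big(I+\sum_{\ell\in\mathcal K}\zeta_\ell\,(s_\ell^*-s_\ell)\,\ell\Big),\qquad u=f-g,\qquad F=f\circ\Phi^{-1}.\tag{22}$$

The function $F$ is even and $C^1$ in $(q,p)$. The displacement in (22) obeys (16) with $d=1$. By (15) and (20),

$$|u|\lesssim\delta,\qquad|\nabla u|\lesssim\eta^{-2}.\tag{23}$$

Also $u$ does not depend on $\theta_i$ where $\omega_i<3\delta$. In both charts, therefore, $\mathcal N(u)\le C\sum_i|\nabla_iu|/\rho_i$.

### 4.4 Conservation

At a given point, form the union of $\operatorname{supp}v$ and the supports of all $\ell$ with $\mathsf d_\ell\le\delta_{d_*}$. Let $\mathcal C$ be the part connected to $\operatorname{supp}v$ by steps of length at most $r$. By (16), any cluster that is active at any stage of the evaluation of $f$ is spanned by such vectors. Near the point, $f$ therefore depends only on sites within distance $r$ of $\mathcal C$.

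Call the point *exceptional* if $\mathcal C$ comes within $3r$ of the complement of $\mathcal W$. This requires at least $L/(4r)-2$ of these vectors with disjoint supports. The frequencies have bounded density, so exceptional points have probability $\lesssim\delta^{L/(4r)-2}$.

Consider a nonexceptional point with all $I_i>0$, and let a dot denote the bracket with $H_0+\sum Z_X$. Only arcs $X\subset\mathcal W$ and vectors supported in $\mathcal C$ matter. Every nonzero mode present near the point is a multiple of some $\ell$ with $\mathsf d_\ell<\delta_1$. Hence $\dot I=\sum t_\ell\,\ell$, with the sum restricted to such vectors.

Call an active $\ell$ *isolated* if no other adjacent $\ell'\in\mathcal K$ has $\mathsf d_{\ell'}\le3\sigma$.

If $\ell$ is active and not isolated, it lies in a two-dimensional cluster with $\mathsf d_\Lambda\le\delta_2$, by (14). Lemma 5 makes $g_2$ flat along $\ell$ around the whole set (16). The term of $\ell$ in (22) can thus be deleted locally.

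If $\ell$ is isolated, then $\kappa_\ell=1$, because unit vectors belong to $\mathcal K$. The terms $Z_X$ that meet $\operatorname{supp}\ell$ add up locally to $Z_\ell$. The other terms contain no action in $\operatorname{supp}\ell$ and no angle within distance $r$ of it, so they commute with $Q$. Since $\varepsilon Q$ equals $H_0+Z_\ell$ minus a function of $J$, we find $\dot Q=0$. The components of $J$ on $\operatorname{supp}\ell$ are conserved as well. Thus $\dot s_\ell^*=0$ and $\dot s_\ell=t_\ell$. Moreover, either $\zeta_\ell=1$ nearby, or $t_\ell=0$ and $\dot\zeta_\ell=0$.

After the deletions, the argument of $g_2$ in (22) therefore moves only along non-isolated active vectors. Since $g_2$ is flat along those, $\dot f=0$.

By (13), $|\{f,H\circ\Phi\}|\lesssim\varepsilon^{r/10}$ at nonexceptional points. At exceptional points (12) and (23) give the bound $\lesssim\varepsilon^{-1}$. Since $AF=\{f,H\circ\Phi\}\circ\Phi^{-1}$,

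$$\|AF\|\lesssim\varepsilon^{r/10}+\varepsilon^{-1}\delta^{L/(8r)-1}.$$

For suitable $r$ and $L$ this is $o(\varepsilon^n)$.

### 4.5 Size of the correction

The equilibrium density of $\omega_i$ is at most $C\omega_i^2$, which compensates the factor $\rho_i^{-2}$ in $\mathcal N^2$. On any set, then, $\int\mathcal N(u)^2d\mu\lesssim\int|\nabla u|^2d\omega\,d\theta$. The same holds for each error term in $\nabla u$.

Classify points by the number of vectors with $\mathsf d_\ell\le\delta_{d_*}$, among $\mathcal K$ and the unit vectors of $\mathcal W^+$.

- With no such vector, $u=0$.
- The set with two or more has Lebesgue measure $\lesssim\delta^2$. By (23) it contributes $\lesssim\delta^2\eta^{-4}=\varepsilon^{0.56}$ to $\|\mathcal N(u)\|^2$, and $\lesssim\delta^4$ to $\|u\|^2$.
- The set with exactly one has measure $\lesssim\delta$. On it $u=g(I+\mathsf t\ell)-g(I)$, with $\mathsf t=\zeta_\ell(s^*_\ell-s_\ell)$.

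In the last case, if $\ell$ is a unit vector then $|u|+|\nabla u|\lesssim\delta^3$. Otherwise $\kappa_\ell=1$, and (18) and (20) give $|u|\lesssim\sqrt\varepsilon$. Where $\ell$ is active we also have $\nabla u=(\beta\sqrt B+\tilde O(\delta))\nabla\mathsf t+\tilde O(\delta)$. Inserting (17)–(21) yields

$$\nabla u=\beta\xi^\eta\nabla y+\tilde O\Big(\frac{\varepsilon^{0.07}}{1+|\ell\cdot\omega|/\sqrt\varepsilon}+\varepsilon^{0.19}\Big).\tag{24}$$

We have dropped $\zeta_\ell$ from the main term, using $|\ell\cdot\omega|\ge\delta$ where $\zeta_\ell\ne1$.

The squared error in (24) has integral $\lesssim\varepsilon^{0.64}$. Replacing $\xi^\eta$ by $\xi^0$ costs $\lesssim\eta\sqrt\varepsilon$, by (21). Both remain $o(\sqrt\varepsilon)$ after summation over $\ell$.

For the main term use $\mathcal N(y)\le C$, together with $e^{-H_0(I)}\le e^{-H_0(J)}$ and $ds_\ell\le2B^{-1/2}dy$. These compare its integral with the measure in (6), with a constant independent of $\ell$ and $K$. For every profile $\psi$ we obtain

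$$\|u\|\lesssim\varepsilon^{0.6},\qquad\limsup\varepsilon^{-1/4}\|\mathcal N(u-\sqrt\varepsilon\,\psi)\|\le C\|\xi-\partial_z\psi\|_{\mathcal H}.\tag{25}$$

These bounds hold for the product measure as well as for $\mu$.

It remains to apply $\Phi^{-1}$. By (12), this preserves the bounds on $u$ and on $u-\sqrt\varepsilon\psi$ up to a constant.

Next, $\{e_i,\chi\}$ is, up to sign, the derivative of $\chi$ along the free motion at site $i$. It belongs to $(\varepsilon/\delta)\mathcal B$. Integration along $\Phi^s$ gives

$$|g\circ\Phi^{-1}-g|\lesssim\varepsilon^{0.7},\qquad\mathcal N(g\circ\Phi^{-1}-g)\lesssim\varepsilon^{0.4}.$$

Similarly, $\{\sqrt\varepsilon\psi,\chi\}$ is supported in the layer, where its $\mathcal N$ is $\lesssim\sqrt\varepsilon/\delta$. Hence $\|\mathcal N(\sqrt\varepsilon\,(\psi\circ\Phi^{-1}-\psi))\|=o(\varepsilon^{1/4})$.

With $U=F-g$, this proves $\|U\|=o(\sqrt\varepsilon)$, and (9) for $b=\partial_z\psi$. Such profiles are dense in $\mathcal H$, so (6) extends (9) to all $b$. Finally, an even mollification of $U$ makes it smooth while changing all the norms as little as we wish. This proves Proposition 4. ∎

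## 5. Lifetime and Mobility of Energy Fluctuations

We now prove the theorem. Part (a) is trivial for $\nu>1$, so assume $\nu\le1$. Choose $n$ in Proposition 4 so large that $\|AF\|\le\nu\varepsilon$. In Lemma 1 take

$$\tilde g=g+\nu g_*+G,$$

with $G$ to be chosen and $\|G\|=o(\sqrt\varepsilon)$. By (4),

$$R=\nu^{-1}A(G-U)+(S+\lambda)G+O_{L^2}(\varepsilon+\nu).\tag{26}$$

To evaluate the coefficient of $t$, write

$$(\tilde g,R)=\big((\mathcal L+\lambda)F,\tilde g\big)+(\tilde g-F,R).$$

Recall that $F$ is even, $g_*$ is odd, and $\langle(S+\lambda)g,g\rangle=O(\varepsilon)$. The first term therefore equals

$$\langle(S+\lambda)g,U+G\rangle+\lambda\langle U,G\rangle-\langle\nabla_pU,\nabla_pG\rangle+O(\varepsilon).$$

Its first two contributions are $o(\sqrt\varepsilon)$. Lemma 1 becomes

$$\begin{aligned}\langle g,\mathsf P_tg\rangle={}&e^{-\lambda t}\Big[\tfrac34\sum v_i^2-t\,\langle\nabla_pU,\nabla_pG\rangle\Big]\\&+O\big(\nu^2+\|R\|_{-1}^2+\|G-U\|_1\|R\|_{-1}\big)+o(\sqrt\varepsilon).\end{aligned}\tag{27}$$

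**General friction.** Take $G=U$. Then $\|R\|_{-1}\le C(\varepsilon^{1/4}+\nu)$, and (27) gives (a).

**Weak friction, $\nu\ll\varepsilon^{3/2}$.** Fix $0<\alpha<1$, and choose $b,\psi$ from Lemma 3 with $\|\xi-b\|_{\mathcal H}<\alpha$. By (9), $SU$ differs by at most $C\alpha\varepsilon^{1/4}$ in $\|\cdot\|_{-1}$ from

$$-\nabla_p^*(b\nabla_py)=\varepsilon^{-1/2}\big(|\pi|^2\partial_zb+O(\sqrt\varepsilon)\big).$$

Lemma 2 and the relation $\partial_zb=\mathcal A\psi$ then provide a layer function $d$ such that, for small $\varepsilon$,

$$\Big\|SU-A\Big(\frac{\psi}{3\varepsilon}+\frac d{\sqrt\varepsilon}\Big)\Big\|_{-1}\le C\alpha\varepsilon^{1/4}.$$

Take

$$G=U-\nu\Big(\frac\psi{3\varepsilon}+\frac d{\sqrt\varepsilon}\Big).$$

Then $\|G-U\|=O(\nu\varepsilon^{-3/4})=o(\sqrt\varepsilon)$ and $\|G-U\|_1=O(\nu\varepsilon^{-5/4})=o(\varepsilon^{1/4})$. By (26), $\|R\|_{-1}\le C\alpha\varepsilon^{1/4}$. Since $\alpha$ is arbitrary, (27), Proposition 4 and (7) give

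$$\langle g,\mathsf P_tg\rangle=\tfrac34e^{-\lambda t}\Big[\sum v_i^2-D\sqrt{k\varepsilon}\;t\sum(v_i-v_{i+1})^2\Big]+o(\sqrt\varepsilon).$$

Polarization yields (b).

**Stronger friction, $\varepsilon^{3/2}\ll\nu\ll\varepsilon^{1/4}$.** Third $z$-derivatives of profiles are dense in $\mathcal H$, because no nonzero polynomial in $z$ is square integrable. We may thus choose a profile $\psi$ that is a second $z$-derivative of a profile and has $\|\xi-\partial_z\psi\|_{\mathcal H}<\alpha$.

Then $\int\mathcal A\psi\,dz=0$, so $\mathcal A\psi$ is the $z$-derivative of a profile. By Lemma 2 there is a layer function $d$ with $\|\varepsilon^{-1/2}A\psi-Ad\|_{-1}=O(\varepsilon^{3/4})$. Take

$$G=U-\sqrt\varepsilon\,\psi+\varepsilon d.$$

By (9), $\|G\|_1\le C\alpha\varepsilon^{1/4}$. Furthermore $\nu^{-1}\|A(G-U)\|_{-1}=O(\varepsilon^{7/4}/\nu)=o(\varepsilon^{1/4})$, so $\|R\|_{-1}\le C\alpha\varepsilon^{1/4}$. Every correction in (27) is now at most $C\alpha\sqrt\varepsilon$. This proves (c) and completes the proof of the theorem. ∎

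## 6. Conclusions

We have obtained the high-temperature energy correlations of the hard chain of Ref. [3], for every length and for friction as small as any inverse power of the temperature.

To leading order the springs drop out. This is so even when the lifetime is far longer than the time $\varepsilon^{-2}$ on which lowest-order perturbation theory would have them share the energy. The first correction at weak friction corresponds to the on-site decay rate

$$\gamma\Big(\tfrac43+2D\sqrt k\,T^{-1/4}\Big).$$

*Heating a weakly damped hard chain therefore prolongs its energy fluctuations, as the simulations indicated, but the lifetime saturates at $3/(4\gamma)$.*

The form of the correction has a simple interpretation. Inside a resonance island, a pair spreads its energy over a range of order $\sqrt{k\varepsilon}$ much faster than the bath could. The bath is still needed to carry the pair into the island and out again. The island acts as a short circuit in the energy diffusion of the pair, and $2\sqrt\varepsilon\,\Delta[W]$ is its effective length in the variable $y$.

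*For $\gamma\ll T^{-1/2}$, localized energy moves with the help of the bath, at the rate $D\gamma\sqrt k\,T^{-1/4}$ per bond.*

The theorem is asymptotic, and it gives no quantitative error bound at the temperatures $T\le2$ simulated in Ref. [3]. We have not treated soft chains, nor determined the crossover function at $\gamma\asymp T^{-1/2}$. Friction smaller than every power of $1/T$ also lies outside our analysis. There, transport by rare chaotic spots is expected eventually to take over [16].

## References

1. R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994).
2. M. Hairer and J. C. Mattingly, Commun. Pure Appl. Math. **62**, 999 (2009).
3. R. Reigada, A. H. Romero, A. Sarmiento and K. Lindenberg, J. Chem. Phys. **111**, 1373 (1999); arXiv:cond-mat/9905003.
4. M. I. Freidlin and A. D. Wentzell, J. Stat. Phys. **123**, 1311 (2006).
5. A. Dymov, *Statistical mechanics of nonequilibrium systems of rotators with alternated spins*, arXiv:1403.1219.
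6. C. Bernardin, F. Huveneers, J. L. Lebowitz, C. Liverani and S. Olla, Commun. Math. Phys. **334**, 1377 (2015).
7. W. De Roeck and F. Huveneers, Commun. Pure Appl. Math. **68**, 1532 (2015).
8. J. Olszewski, Z. Liu and J. Xu, *Resonant-pair energy return beyond the early Green–Kubo plateau in a quartic chain*, arXiv:2610.30172.
9. H. A. Kramers, Physica **7**, 284 (1940).
10. B. V. Chirikov, Phys. Rep. **52**, 263 (1979).
11. V. E. Zakharov and V. I. Karpman, Sov. Phys. JETP **16**, 351 (1963).
12. A. A. Galeev and R. Z. Sagdeev, Sov. Phys. JETP **26**, 233 (1968).
13. N. N. Nekhoroshev, Russ. Math. Surv. **32**(6), 1 (1977).
14. B. Helffer and F. Nier, *Hypoelliptic Estimates and Spectral Theory for Fokker–Planck Operators and Witten Laplacians*, Lecture Notes in Mathematics 1862 (Springer, 2005), Sec. 5.2.
15. A. Ben-Tal and M. Teboulle, Linear Algebra Appl. **139**, 165 (1990).
16. W. De Roeck and F. Huveneers, C. R. Phys. **20**, 419 (2019).
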